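\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\bu}{\bar u}

\begin{document}
\title[Convergence for a thin film equation]{On the convergence to a single steady state for a long-wave unstable thin film equation with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded nonnegative solutions of
$$u_t+\bigl(\MM(u)(u_{xx}+f(u))_x\bigr)_x=0,$$
where $\MM(u)$ behaves like $u^n$ near zero and $f$ is increasing. The steady states include configurations of droplets whose masses and positions can be varied continuously. For $1/2<n<3/2$ we prove that every solution of the Neumann problem converges to one steady state, and that the same holds for the periodic problem unless length and mass are resonant. For $3/2\le n<2$ and $f'(0)=0$ we prove convergence, with algebraic decay of the energy, as soon as one limit point consists of droplets that do not touch.
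\end{abstract}

\maketitle

\section{Introduction and main results}

We study the large time behavior of nonnegative solutions of
\begin{equation}\label{eq}
u_t+\bigl(\MM(u)(u_{xx}+f(u))_x\bigr)_x=0,\qquad x\in\TT=\mathbb R/L\mathbb Z,\quad t>0.
\end{equation}
The model case is $\MM(y)=y^n$, $f(y)=y^q$. Functions on $\TT$ are identified with periodic functions on $\mathbb R$, and the even solutions are those of the Neumann (no flux) problem on $(0,L/2)$. We write $F(y)=\int_0^yf$, $P=u_{xx}+f(u)$, and
$$E(u)=\int_\TT\Bigl(\frac12u_x^2-F(u)\Bigr),\qquad J=\MM(u)P_x\mathbf 1_{\{u>0\}},\qquad D(t)=\int_{\{u>0\}}\MM(u)P_x^2 .$$
A \emph{solution} will be a continuous function $u\ge0$ in $L^\infty(0,\infty;H^1(\TT))$ with the following properties. For all $t$ outside a null set (the \emph{regular} times), $u(t)$ belongs to $C^1(\TT)\cap H^3_{\rm loc}(\{u(t)>0\})$ and $D(t)<\infty$. For regular $t<t'$,
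\begin{equation}\label{energy}
E(u(t'))+\int_t^{t'}D\le E(u(t)).
\end{equation}
Finally, $u_t+J_x=0$ in the sense of distributions. The mass $M=\int_\TT u$ is then constant, and we assume it is positive. These are the usual zero contact angle solutions, whose theory goes back to Bernis and Friedman \cite{bf}. In the model case with $n<2$ and $1\le q<3$ they are provided by the construction of Bertozzi and Pugh \cite{bp2}.

For $f=0$, Beretta, Bertsch and Dal Passo \cite{bbd} and Bertozzi and Pugh \cite{bp1} proved that solutions tend to their mean. When $f$ is increasing, \eqref{eq} also has compactly supported steady states, called droplets, and any disjoint union of droplets is stationary. Laugesen and Pugh studied these states and their energy levels in \cite{lp1,lp2}. In \cite{lp3} they asked whether perturbations of an unstable steady state converge to another steady state, and they pointed out the difficulty of controlling the translation of the limit.

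Later, Cheung and Chou \cite{cc} studied the energy stability of droplets and deduced an asymptotic stability result. Burchard, Chugunova and Stephens \cite{bcs} proved convergence to the energy minimizer for a film on a cylinder. There gravity breaks the translation invariance and the minimizer is an isolated steady state.

For a nondegenerate mobility, a continuum of steady states can be handled by the \L ojasiewicz--Simon inequality \cite{simon,rh}. This tool is not available near a configuration of several droplets, since moving mass from one droplet to another changes $E$ and keeps $D=0$. Moreover, the answer is expected to depend on the mobility. For Hammond's equation \cite{hammond}, where $n=3$ and $q=1$, the computations of Lister, Rallison, King, Cummings and Jensen \cite{lister} show a droplet sliding back and forth over an ever thinner film. We know of no earlier theorem for a general exponent $n$ that excludes, for arbitrary data, a perpetual drift of the droplets or a perpetual exchange of mass among them. Our purpose is to prove such a theorem.

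We assume that
\begin{enumerate}
\item[(m)] $\MM\in C^\infty(0,\infty)$ is positive, and for some $n\in(1/2,2)$ the functions $y^{-n}\MM$, $y^n/\MM$ and $y^{1-n}\MM'$ are bounded on $(0,1)$,
\item[(f1)] $f\in C^1[0,\infty)$ and $f(0)=0$, while on $(0,\infty)$ the function $f$ is analytic and $f'>0$.
\end{enumerate}
For $0<\kappa<\sup f$ there is a unique even function $U_\kappa\in C^1(\mathbb R)$ which is positive on an interval $(-\ell(\kappa),\ell(\kappa))$, vanishes elsewhere, and satisfies on that interval
\begin{equation}\label{drop}
U_\kappa''+f(U_\kappa)=\kappa,\qquad \tfrac12(U_\kappa')^2=\kappa U_\kappa-F(U_\kappa).
\end{equation}
Its translates are the \emph{droplets}. We set $m(\kappa)=\int U_\kappa$ and denote the energy of $U_\kappa$ by $e(\kappa)$, so that $e'=-\kappa m'$. Our last assumption is
\begin{enumerate}
\item[(f2)] $m'(\kappa)\ne0$ for all $\kappa$.
\end{enumerate}
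For $f(y)=y^q$ one has $m(\kappa)=c\kappa^{(3-q)/(2q)}$, so (f1) and (f2) hold if $q\ge1$ and $q\ne3$.

A \emph{configuration} is a finite sum of droplets on $\TT$ with disjoint positivity sets. Viewing it as a function on $\mathbb R$, we say that two consecutive droplets \emph{touch} if their supports meet. A \emph{ring} is a configuration of equal droplets, each touching the next. A ring of mass $M$ exists only if
\begin{equation}\label{res}
L=2k\ell(\kappa)\quad\mbox{and}\quad M=km(\kappa)\qquad\mbox{for some $\kappa$ and some $k\in\mathbb N$}.
\end{equation}
For a given $M$, this happens for at most countably many $L$. We denote by $\omega(u)$ the set of uniform limits of $u(t)$ along sequences $t\to\infty$.

\begin{thmA}
Assume {\rm (m), (f1), (f2)} and $1/2<n<3/2$. Let $u$ be a solution of \eqref{eq}, and suppose that $u$ is even or that \eqref{res} fails. Then $u(t)$ converges uniformly as $t\to\infty$, either to a positive steady state or to a configuration of droplets.
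\end{thmA}

\begin{thmB}
Assume {\rm (m), (f1), (f2)}, $3/2\le n<2$ and $f'(0)=0$. Let $u$ be a solution of \eqref{eq}, and suppose that $\omega(u)$ contains a configuration $w$ in which no two droplets touch. Then $u(t)\to w$ uniformly. Moreover, for every $\sigma>0$ and all regular $t\ge1$,
\begin{equation}\label{rate}
0\le E(u(t))-E(w)\le C_\sigma\, t^{-1/(n+\sigma)}.
\end{equation}
\end{thmB}

Neither theorem requires small data or a stable limit, and in Theorem A the limiting droplets may touch. Theorem A covers, for instance, Hammond's equation with the slip mobility $y^3+\lambda y^n$. For an application of Theorem B, take $f(y)=y^q$ with $1<q<3$, and let $2\ell_M$ be the width of the droplet of mass $M$. Lighter droplets are wider, so only one droplet fits when $2\ell_M<L\le4\ell_M$. Together with case (a) of the Key Lemma below, this shows that every solution then converges.

\begin{remark}
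We do not exclude the rotation of a ring in the resonant periodic case, and we do not treat touching droplets when $n\ge3/2$. We make no claim for $n\ge2$. The exponent in our bound for the drift, see \eqref{gamma}, vanishes exactly at $n=2$.
\end{remark}

The difficulty is that the natural bound for the speed of a droplet is $\sqrt D$, whereas only $D$ is integrable in time. We correct the mass and the position of each droplet so that the terms of order $\sqrt D$ become exact derivatives. What is left is the force acting at the two feet of the droplet. At a free foot this force is at most of order $D^{2/(2n-1)}$, which is integrable if $n<3/2$. Between equal touching droplets it may be larger, but it is attractive, and the droplets cannot overlap. For $n\ge3/2$ we prove in addition that the film between the droplets drains at an algebraic rate.

Several ingredients have known counterparts. The scaling of the neck at a foot is the one found formally, for $n=3$, in \cite{jw,hammond}. The weight that defines our position appears in formal computations of droplet drift, see \cite{gw}. The drainage estimate is a localized form of the entropy estimates of \cite{bbd,bp1}. Following a nearby translate and summing its displacements over successive time intervals is a device used for semilinear equations, see \cite{cgh}.

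Section 2 reduces both theorems to a Key Lemma, which is proved in Section 3. Two results on the profile of $u$ at a fixed time are left to the appendix.

\section{Proof of the main theorems}

We fix a solution $u$. By \eqref{energy}, $D$ is integrable on $(0,\infty)$. Also
\begin{equation}\label{slow}
\|u(t')-u(t)\|_{H^{-1}}\le C\int_t^{t'}\sqrt D .
\end{equation}
As $u$ is bounded in $H^1$, it follows that $\|u(t')-u(t)\|_\infty\to0$ when $t\to\infty$ with $t'-t$ bounded. The set $\omega(u)$ is nonempty, compact and connected, and each of its elements is the limit of $u$ along regular times at which $D\to0$.

\begin{keylemma}
Let $w\in\omega(u)$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $w$ is positive;
\item[(b)] $n<3/2$ and $w$ is a configuration other than a ring;
\item[(c)] $3/2\le n<2$, $f'(0)=0$, and $w$ is a configuration without touching droplets.
\end{enumerate}
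Then the following holds for all small $\eta>0$. Let $t_j<t_j'$ be regular times tending to infinity such that
$$D(t_j)+D(t_j')\to0\qquad\mbox{and}\qquad \|u(t)-w\|_\infty\le\eta\quad\mbox{on }[t_j,t_j'].$$
If $u(t_j)\to w$ and $u(t_j')\to w'$ uniformly, then $w'=w$.

In case {\rm(c)}, if $u(t)\to w$, then \eqref{rate} holds.
\end{keylemma}

We also need to identify the elements of $\omega(u)$.

\begin{lemma}\label{omega}
Every $w\in\omega(u)$ is a positive steady state or a configuration. For each $y>0$, the norm $\|u(t)-w\|_{C^2(\{w\ge y\})}$ at a regular time is as small as we please if $\|u(t)-w\|_\infty$ and $D(t)$ are small enough.
\end{lemma}

\begin{proof}
Take any sequence of regular times along which $u\to w$ and $D\to0$. On a compact interval where $w>0$ we have $P_x\to0$ in $L^2$ and $P\to w''+f(w)$ in distributions. Hence $P$ tends uniformly to a constant $\kappa$, and $u\to w$ in $C^2$ there. Proposition \ref{grad} gives $(w')^2\le Cw$. So if $w$ has a zero, it satisfies \eqref{drop} on each component of $\{w>0\}$.

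The function $U_\kappa'$ solves $\varphi''+f'(U_\kappa)\varphi=0$ and vanishes at $0$ and at $\ell(\kappa)$. By Sturm's theorem the widths of the droplets of $w$ are bounded below, so there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Suppose that some $w\in\omega(u)$ satisfies (a), (b) or (c), and that $u(t)\not\to w$. Choose regular $t_j\to\infty$ with $u(t_j)\to w$ and $D(t_j)\to0$. For small $\eta$ there is a first time $T_j>t_j$ with $\|u(T_j)-w\|_\infty=\eta$, and $T_j-t_j\to\infty$. Choose regular $t_j'\in(T_j-1,T_j)$ with $D(t_j')\to0$. Along a subsequence $u(t_j')\to w'$, and $\|w'-w\|_\infty=\eta$. This contradicts the Key Lemma. Theorem B follows, and so does Theorem A unless $\omega(u)$ consists of rings.

In the remaining case \eqref{res} holds, so $u$ is even. The number of droplets in a ring of $\omega(u)$ is bounded, and by (f2) it determines $\kappa$. Only finitely many translates of a ring are even. Thus $\omega(u)$ is finite and connected, and hence a single point.
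\end{proof}

\section{Proof of the Key Lemma}

Case (a) is classical. Near $w>0$, the functional $E$ is analytic on the functions of mass $M$ in $H^1(\TT)$, and its Hessian is Fredholm. The \L ojasiewicz--Simon inequality \cite{simon,chill} gives $\vartheta\in(0,1/2]$ such that
$$|E(u)-E(w)|^{1-\vartheta}\le C\Bigl\|P-\frac1L\int_\TT P\Bigr\|_{L^2}\le C\sqrt D$$
in an $H^1$ neighborhood of $w$. By Lemma \ref{omega} this applies when $\|u-w\|_\infty\le\eta$ and $D$ is small. When $D$ is not small, the bound by $C\sqrt D$ is trivial. Lemma \ref{omega} and \eqref{energy} also give $\rho(t):=\int_t^\infty D\le E(u(t))-E(w)$. Hence $\sqrt D\le-C(\rho^\vartheta)'$ on $[t_j,t_j']$, and \eqref{slow} yields $w'=w$.

\medskip

In the rest of this section we are in case (b) or (c). We write
$$w=\sum_{i\in\mathbb Z}U_{\kappa_i^*}(\cdot-a_i^*),\qquad a_i^*<a_{i+1}^*,$$
and other sums over all $i$ are taken over one period. Fix $y_0>0$ with $f(2y_0)\le\kappa_i^*/4$ for all $i$. Let $I_i$ be the component of $\{w\le y_0/2\}$ between $a_i^*$ and $a_{i+1}^*$.

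We work on a compact time interval on which $\|u-w\|_\infty\le\eta$. On it we choose an integrable function $d\ge D$ with positive infimum, and we set
$$r=(\Lambda d)^{1/(2n-1)},\qquad \beta=\tfrac25(3-n).$$
A regular time is called \emph{quiet} if $d\le d_0$. Here $\Lambda\ge1$ is large and $d_0,\eta$ are small, as required by Proposition \ref{shape}. The constants $c,C$, and those implicit in $O(\cdot)$, do not depend on the time interval, on the choice of $d$, or on $\eta$.

Let $\phi\ge0$ be smooth, even, supported in $[-1,1]$ and of integral one, and let $\phi_s=s^{-1}\phi(\cdot/s)$. Fix a small $s_0>0$. We define $a_i(t)$ as the maximum point of $\phi_{s_0}*u$ near $a_i^*$, and $\kappa_i(t)$ by
$$\phi_{s_0}*u(a_i)=\phi_{s_0}*U_{\kappa_i}(0).$$
Since $U_\kappa''(0)<0<\partial_\kappa U_\kappa(0)$, these are smooth functions of $u$. They lie within $O(\eta)$ of $a_i^*$ and $\kappa_i^*$, and
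\begin{equation}\label{crude}
|\dot a_i|+|\dot\kappa_i|\le C\sqrt D.
\end{equation}
We put $\bu_i=U_{\kappa_i}(\cdot-a_i)$ and $\mu(\kappa)=\int_{\{U_\kappa>0\}} U_\kappa^2/\MM(U_\kappa)$. We also introduce the stress
\begin{equation}\label{stress}
\Pi=uP-\tfrac12u_x^2-F(u),\qquad\mbox{which satisfies}\quad \Pi_x=uP_x=\frac{u}{\MM(u)}J\quad\mbox{on }\{u>0\}.
\end{equation}

At a quiet time, Proposition \ref{shape} provides the feet $b_i^-<b_i^+$ of the $i$-th droplet, their heights $\delta_i=u(b_i^+)=u(b_{i+1}^-)\ge r^2$, and a small number $\Delta\ge r$ that bounds $|\sqrt u-\sqrt{\bu_i}|$ between the feet, up to a constant. We define the \emph{tension}
$$\tau_i=\Pi(b_i^+)\quad\mbox{if the time is quiet and }\delta_i>r^2,\qquad \tau_i=0\quad\mbox{otherwise},$$
and $\tau=\sum\tau_i$. By Proposition \ref{shape}(iii), $\tau_i\ge0$. In case (b) we have $r^2\le Cd$ at quiet times, so that
\begin{equation}\label{Delta}
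\Pi(b_i^+)=\tau_i+O(d),\qquad \Pi(b_i^-)=\tau_{i-1}+O(d),\qquad \sqrt d\,\Delta\le C\mathcal E,
\end{equation}
where $\mathcal E:=d+\sqrt{d\tau}$.

A \emph{chain} is a maximal set of consecutive equal droplets of $w$, each touching the next. Chains are finite because $w$ is not a ring. When we deal with one chain we number it $1,\dots,k$. Then $\delta_0=\delta_k=r^2$ and $\tau_0=\tau_k=0$.

The Key Lemma rests on the following improvement of \eqref{crude}.

\begin{lemma}[Main Lemma]\label{main}
{\rm(i)} In case {\rm(b)}, for each chain there are absolutely continuous functions $M_i,A_i$, $1\le i\le k$, bounded by $C$, such that almost everywhere
\begin{gather}
\frac d{dt}\sum_{i=1}^kM_i=O(\mathcal E),\qquad \frac d{dt}\sum_{i=1}^kM_i^2=O(\mathcal E),\label{masses}\\
\mu(\kappa_i)\dot A_i=\tau_i-\tau_{i-1}+O(\mathcal E).\label{motion}
\end{gather}
At quiet times,
$$M_i=m(\kappa_i)+O(\Delta),\qquad A_i=a_i+\Psi_i(M_1,\dots,M_k)+O(\Delta),$$
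where the $\Psi_i$ are fixed continuous functions.

{\rm(ii)} In case {\rm(c)}, let $0<\varrho\le\min\{1/2,\inf r\}$. There are absolutely continuous functions $A_i$, equal to $a_i+O(\Delta)$ at quiet times, such that
$$|\dot A_i|\le C|\log\varrho|^C\varrho^{3-2n}d.$$
\end{lemma}

The proof is divided into two claims. Let $H$ be a function on $\mathbb R\times[0,\infty)$ with $H_x=u$ and $H_t=-J$. The first claim locates the feet in the mass coordinate $H$, by means of quantities that can be differentiated in time.

\medskip
\noindent{\bf Claim 1.} {\it In case {\rm(b)} there are absolutely continuous functions $Q_i^\pm=H(a_i)+O(1)$ such that $|\dot Q_i^+-\dot Q_{i+1}^-|\le Cd$. At quiet times
$$Q_i^\pm=H(b_i^\pm)+O(\Delta^3),\qquad |\dot Q_i^+|\le C\sqrt d\,\delta_i^{(2n-1)/4},$$
and at the other times $|\dot Q_i^+|\le Cd$.}

\medskip
In particular $\dot Q_i^+=O(d)$ whenever $\delta_i=O(r^2)$.

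\begin{proof}[Proof of Claim 1]
By Proposition \ref{grad}, the function $v=\sqrt{u+r^2}$ is Lipschitz in $x$, with a constant $C_1$. Let $K=4C_1^2+1$ and $\varepsilon=\min\{1,\inf r/(4\sqrt K)\}$. For a constant $B\ge8$ to be chosen, set
$$N(\xi,s)=\phi_s*H(\xi)+B\bigl(s\,\phi_s*u(\xi)-Ks^3\bigr),\qquad Q_i^+=\min_{\xi\in I_i}\ \max_{s\ge\varepsilon}N(\xi,s).$$
As $u$ is bounded, $Q_i^+=H(a_i)+O(1)$. On $[\xi-s,\xi+s]$ we have
$$\tfrac12v(\xi)^2-C_1^2s^2-r^2\le u\le2v(\xi)^2+2C_1^2s^2,$$
and therefore
\begin{equation}\label{N}
B\bigl(\tfrac14sv(\xi)^2-2Ks^3-sr^2\bigr)\le N(\xi,s)-H(\xi)\le B\bigl(4sv(\xi)^2-s^3\bigr).
\end{equation}

Consider a quiet time. For $s=v(\xi)/(4\sqrt K)$, the left side of \eqref{N} is at least $Bv(\xi)^3/(64\sqrt K)-CBr^3$. By Proposition \ref{shape}(ii), $H(\xi)\ge H(b_i^+)-Cv(\xi)^3$ on $I_i$. We can thus fix $B$ so large that
\begin{equation}\label{N2}
H(b_i^+)+v(\xi)^3-Cr^3\le\max_sN(\xi,s)\le H(\xi)+Cv(\xi)^3,\qquad\xi\in I_i.
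\end{equation}
Comparing with $\xi=b_i^+$, we find that $Q_i^+=H(b_i^+)+O(\delta_i^{3/2})$ and that $v(\xi)^2\le C\delta_i$ at each minimizer $\xi$. By \eqref{N}, a corresponding maximizer satisfies $s\le Cv(\xi)$. Hence
\begin{equation}\label{y}
y:=\max_{[\xi-s,\xi+s]}u\le C\delta_i .
\end{equation}

Next we bound a maximizer $s$ from below, at any regular time. We may assume $y>0$, and we put $\lambda=y(y+d^{2/5}y^\beta)^{-1/2}\le\sqrt y$. If $s\le c\lambda$ with $c$ small, Proposition \ref{grad} gives $|u-y|\le y/10$ on $[\xi-2s,\xi+2s]$. Then
$$N(\xi,2s)-N(\xi,s)\ge sy\bigl(\tfrac7{10}B-\tfrac{33}{10}-7BKc^2\bigr)>0,$$
which is impossible. So $s\ge c\lambda$.

Uniformly for $s\ge\varepsilon$, the quantity $N$ is Lipschitz under changes of $H$ in $L^2(\TT)$. Thus $Q_i^+$ is absolutely continuous. Freezing $\xi$ at a minimizer and taking difference quotients from both sides, we see that for almost every $t$ there is a maximizer $s$ with $|\dot Q_i^+|\le|N_t(\xi,s)|$. Consequently
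$$|\dot Q_i^+|^2\le\Bigl(\frac Cs\int_{\xi-s}^{\xi+s}|J|\Bigr)^2\le Cd\,\frac{y^n}{\lambda}
\le Cd\bigl(y^{n-\frac12}+d^{\frac15}y^{\frac45(n-\frac12)}\bigr)\le Cd\bigl(y^{n-\frac12}+d\bigr).$$
At quiet times we use \eqref{y} and $d\le\delta_i^{n-1/2}$. At the other times we use $y\le C$ and $d>d_0$. This proves the bounds for $\dot Q_i^+$.

The mirror image of this construction is
$$\tilde Q=\max_{\xi\in I_i}\ \min_{s\ge\varepsilon}\bigl[\phi_s*H(\xi)-B(s\,\phi_s*u(\xi)-Ks^3)\bigr].$$
It equals $H(b_{i+1}^-)+O(\delta_i^{3/2})$ at quiet times, and its derivative obeys the same bounds. We define $Q_{i+1}^-=\max\{\tilde Q,Q_i^+\}$. As $b_i^+\le b_{i+1}^-$, this too equals $H(b_{i+1}^-)+O(\delta_i^{3/2})$.

Suppose that the time is quiet and that $\delta_i/r^2$ exceeds a large constant. Then $b_i^+=b_{i+1}^-$ and $u\ge\delta_i$ on $I_i$, so \eqref{N2} and its mirror image give $Q_i^+>H(b_i^+)>\tilde Q$. Hence $Q_{i+1}^-=Q_i^+$ at all nearby times. In every other case both derivatives are $O(d)$.
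\end{proof}

For the second claim we fix $i$ and drop it from $a_i,\kappa_i,\bu_i,b_i^\pm,Q_i^\pm$. On $\{\bu>0\}$ let
$$\theta=\frac{\bu}{\mu(\kappa)\MM(\bu)}.$$
In case (b), $\theta$ is integrable and we set $\nu(\kappa)=\int\theta$. In case (c) we set $\nu=0$.

\medskip
\noindent{\bf Claim 2.} {\it Let $0<\varrho\le\min\{1/2,\inf r\}$. There is an absolutely continuous function $Y=O(1)$, with $Y=O(\Delta)$ at quiet times, such that}
\begin{align*}
\dot a-\dot Y-\tfrac12\nu(\kappa)(\dot Q^++\dot Q^-)&=\frac{\tau_i-\tau_{i-1}}{\mu(\kappa)}+O(\mathcal E)&&\mbox{\it in case }{\rm(b)},\\
|\dot a-\dot Y|&\le C|\log\varrho|^C\varrho^{3-2n}d&&\mbox{\it in case }{\rm(c)}.
\end{align*}

\begin{proof}[Proof of Claim 2]
On $\{\bu>0\}$ define
$$\Theta(x)=\int_a^x\bigl(\theta-\nu\phi_{s_0}(\cdot-a)\bigr).$$
This function is odd about $a$, and in case (b) it vanishes at both edges of the droplet. Near an edge, $\sqrt{\bu}$ is comparable to the distance from that edge. Using $y=\bu$ as the variable there, \eqref{drop} turns $\theta\,dx$ into
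$$\frac{y\,dy}{\mu\MM(y)\sqrt{2(\kappa y-F(y))}}.$$
This density and its derivatives in $\kappa$ are $O(y^{1/2-n})$. It follows that $\nu$ is smooth and that
\begin{equation}\label{Theta}
|\Theta|\le C\bu^{3/2-n},\qquad |\Theta_x|+|\partial_\kappa\Theta|\le C\bu^{1-n}.
\end{equation}
When $n=3/2$, the first bound has an extra factor $1+|\log\bu|$.

Fix smooth nondecreasing functions $\chi$ and $\psi$ as follows: $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$, while $\psi(z)=z$ on $[0,2]$ and $\psi$ is constant on $[3,\infty)$. We define
$$Y=\nu(\kappa)\Bigl(\phi_{s_0}*H(a)-\frac{Q^++Q^-}2\Bigr)-\int\Theta\,\chi(\bu/\varrho^2)\,\bu\,\psi(u/\bu)\,dx,$$
the first term being absent in case (c). By \eqref{Theta} and $n<2$, the last integrand and its partial derivatives in $a$ and $\kappa$ are bounded, uniformly in $\varrho$. Since $u\in L^2H^1$ and $u_t\in L^2H^{-1}$, the chain rule gives
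\begin{equation}\label{Ydot}
\dot Y=\dot a\,\partial_aY+\dot\kappa\,\partial_\kappa Y-\tfrac12\nu(\dot Q^++\dot Q^-)-\int\tilde\theta J,
\end{equation}
where
$$\tilde\theta=\nu\phi_{s_0}(\cdot-a)+\bigl(\Theta\,\chi(\bu/\varrho^2)\,\psi'(u/\bu)\bigr)_x .$$
The last term vanishes unless $u\le3\bu$ and $\bu\ge\varrho^2/2$. So \eqref{Theta} and Proposition \ref{grad} yield
\begin{equation}\label{tilde}
\tilde\theta^2\MM(u)\le Cl^2\,\bu^{1-n}\bigl(\bu+d^{2/5}\bu^\beta\bigr)\mathbf 1_{\{\bu\ge\varrho^2/2\}},
\end{equation}
with $l=1$ in case (b) and $l=|\log\varrho|$ in case (c). For a bounded $R>0$, integration of \eqref{tilde} gives
\begin{equation}\label{tilde2}
\int_{\{\bu\le R^2\}}\tilde\theta^2\MM(u)\le
\begin{cases}
C\bigl(R^2+d^{2/5}R^{2\beta}\bigr)&\mbox{in case (b)},\\
Cl^2\varrho^{6-4n}\bigl(R^{2n-1}+d^{2/5}R^{3(2n-1)/5}\bigr)&\mbox{in case (c)}.
\end{cases}
\end{equation}
In the first line we used that $\bu^{1-n}$ is integrable. In the second we used that $3-2n+2\beta=(6-4n)+\frac35(2n-1)$ and $6-4n\le0$.

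If $d>d_0$, the claim follows from \eqref{crude}, \eqref{Ydot}, Claim 1 and \eqref{tilde2} with $R^2=\max\bu$.

Assume now that the time is quiet. By Proposition \ref{shape}(i), we can fix $C_2\ge1$ so that the set $\mathcal G=\{\sqrt{\bu}>C_2\Delta\}$ lies in $(b^-,b^+)$ and
$$\bu/2<u<2\bu,\qquad|u-\bu|\le C\Delta\sqrt{\bu}\qquad\mbox{on }\mathcal G.$$
For small $d_0$, the set $\mathcal G$ contains the support of $\phi_{s_0}(\cdot-a)$. On $\mathcal G$ the integrand in $Y$ is $\Theta u$, and $\tilde\theta=\theta$. The rest of $\{\bu>0\}$ has measure $O(\Delta)$. Because $n<2$,
$$\int_{\mathcal G}\bu^{1-n}|u-\bu|\le C\Delta\int\bu^{3/2-n}\le C\Delta .$$
In case (b) we also have $H(x)-\frac12(Q^++Q^-)=\int_a^x\bu+O(\Delta)$ on $(b^-,b^+)$. Replacing $u$ by $\bu$ and using parity, we conclude that
$$Y=O(\Delta),\qquad\partial_\kappa Y=O(\Delta),\qquad\partial_aY=\int\theta\bu+O(\Delta)=1+O(\Delta).$$
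By \eqref{crude}, \eqref{stress}, \eqref{Ydot} and the Cauchy--Schwarz inequality,
\begin{equation}\label{balance}
\dot a-\dot Y-\tfrac12\nu(\dot Q^++\dot Q^-)=\frac{\Pi(b^+)-\Pi(b^-)}{\mu}+O\bigl(\sqrt d\,(\Delta+\sqrt W)\bigr),
\end{equation}
where
$$W=\int\Bigl(\tilde\theta-\frac{u}{\mu\MM(u)}\mathbf 1_{(b^-,b^+)}\Bigr)^2\MM(u).$$
We use (m) on $\mathcal G$, and $u\le C\Delta^2$ on $(b^-,b^+)\setminus\mathcal G$, to obtain
$$W\le C\Delta^2\int_{\mathcal G}\bu^{1-n}+C\Delta^{5-2n}+2\int_{\{\bu\le C_2^2\Delta^2\}}\tilde\theta^2\MM(u).$$

In case (b), \eqref{tilde2} and $d^{2/5}\le\Delta^{2-2\beta}$ give $W\le C\Delta^2$. The claim then follows from \eqref{Delta} and \eqref{balance}.

In case (c) we have $\Delta=r|\log d|\le Clr$ and $r\ge\varrho$. Thus $W\le Cl^C\varrho^{6-4n}d$, and $\Delta^2$ obeys the same bound. Finally $|\Pi(b^\pm)|\le Cr^2\le C\varrho^{3-2n}d$, and the claim follows from \eqref{balance}.
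\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
For (ii), take $A_i=a_i-Y_i$, with $Y_i$ given by Claim 2.

For (i), let $M_i=Q_i^+-Q_i^-$. At quiet times $M_i=m(\kappa_i)+O(\Delta)$. We first check that
\begin{equation}\label{exchange}
|M_i-M_{i+1}|\,|\dot Q_i^+|\le C\mathcal E,\qquad 1\le i<k.
\end{equation}
This is clear unless the time is quiet and $\delta_i>r^2$. In that case Proposition \ref{shape}(iii) bounds the first factor by $C(\Delta+\sqrt d\,\delta_i^{(1-2n)/4})$, and Claim 1 bounds the second by $C\sqrt d\,\delta_i^{(2n-1)/4}$. So \eqref{exchange} holds.

For a smooth function $G$, let $S_i=\sum_{j=1}^iG(M_j)$ and $S_0=0$. We have $\dot Q_1^-=O(d)$ and $\dot Q_{j+1}^-=\dot Q_j^++O(d)$. Summation by parts and \eqref{exchange} therefore give
$$\dot S_i=G'(M_i)\dot Q_i^++O(\mathcal E),\qquad \dot S_{i-1}=G'(M_i)\dot Q_i^-+O(\mathcal E).$$
Taking $i=k$ and using $\dot Q_k^+=O(d)$, we get \eqref{masses}.

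By (f2) we can choose $G$ with $G'=\nu\circ m^{-1}$ near $m(\kappa_1^*)$. Then $G'(M_i)=\nu(\kappa_i)+O(\Delta)$ at quiet times. Claim 2 now gives \eqref{motion} for
$$A_i=a_i-Y_i-\tfrac12(S_{i-1}+S_i).\qedhere$$
\end{proof}

To prove the Key Lemma it is enough to show that
\begin{equation}\label{goal}
a_i(t_j')\to a_i^*\quad\mbox{and}\quad\kappa_i(t_j')\to\kappa_i^*\qquad\mbox{for all }i.
\end{equation}
Indeed, for $d=D+e^{-t}$, Proposition \ref{shape} shows that $\Delta\to0$ at the times $t_j$ and $t_j'$. Then \eqref{goal} gives $w'=w$ on the support of $w$. As $w'\ge0$ has the same mass as $w$, it follows that $w'=w$.

\begin{proof}[Proof of the Key Lemma in case {\rm(b)}]
We use Lemma \ref{main} on $[t_j,t_j']$ with $d=D+e^{-t}$. Let $a_i',\kappa_i'$ be the limits of $a_i(t_j'),\kappa_i(t_j')$. Define
$$Z=\sum_{\rm chains}\mu(\kappa_1^*)\sum_{i=1}^k\Bigl(i-\frac{k+1}2\Bigr)A_i .$$
By \eqref{motion} and summation by parts, $\dot Z=-\tau+O(\eta\tau+\mathcal E)$. For small $\eta$ this yields
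\begin{equation}\label{Z}
\frac12\int_{t_j}^{t_j'}\tau\le Z(t_j)-Z(t_j')+C\int_{t_j}^{t_j'}d .
\end{equation}
The right side is bounded. Since $\int_{t_j}^{t_j'}d\to0$, the Cauchy--Schwarz inequality gives $\int_{t_j}^{t_j'}\mathcal E\to0$.

By \eqref{masses}, the numbers $m(\kappa_i')$ in a chain have the same sum, and the same sum of squares, as the equal numbers $m(\kappa_i^*)$. Hence $\kappa_i'=\kappa_i^*$, and consequently
$$A_i(t_j')-A_i(t_j)\to a_i'-a_i^* .$$

Inside a chain, the inequality $b_i^+\le b_{i+1}^-$ and Proposition \ref{shape}(i) give
$$a_{i+1}'-a_i'\ge2\ell(\kappa_1^*)=a_{i+1}^*-a_i^* .$$
So $a_i'-a_i^*$ is nondecreasing along the chain, and therefore $\lim(Z(t_j')-Z(t_j))\ge0$. Returning to \eqref{Z}, we find that $\int_{t_j}^{t_j'}\tau\to0$. Now \eqref{motion} gives $a_i'=a_i^*$, which proves \eqref{goal}.
\end{proof}

In case (c) the bound of the Main Lemma loses a power of $\varrho$, and we compensate for this with a decay estimate. Let $T(t)$ be one plus the distance from $t$ to the endpoints of our time interval, and take
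$$d=D+T^{-1-1/n}.$$
The intervals $(a_i+\ell(\kappa_i),\,a_{i+1}-\ell(\kappa_{i+1}))$ will be called \emph{gaps}. Their lengths are bounded below. Let $\{\zeta_i\}$ be a partition of unity, depending smoothly on the endpoints of the gaps, such that $\zeta_i=1$ on the support of $\bu_i$ and $\zeta_i$ varies only in the middle thirds of the two adjacent gaps. Set
$$E_i=\int\zeta_i\bigl(\tfrac12u_x^2-F(u)\bigr).$$

\begin{lemma}\label{decay}
In case {\rm(c)}, let $0<\sigma<2-n$ and $p=n+1+\sigma$. If $\eta$ is small, there is a function $g\ge d$ such that $E_i=e(\kappa_i)+O(g^{1/p})$ at regular times and, for regular $t<t'$,
\begin{equation}\label{two}
\int_t^{t'}g+\sum_i|E_i(t)-E_i(t')|\le C\bigl(g(t)^{1/p}+g(t')^{1/p}\bigr).
\end{equation}
Here $\eta$ and the constants may depend on $\sigma$.
\end{lemma}

\begin{proof}
Put $\alpha=p-2\in(0,1)$. Let $h\le C\eta$ be the maximum of $u$ over the gaps, and let $\Omega$ be the part of their middle thirds where $u>0$. We take
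$$g=d+h^p+\int_\Omega\bigl(u^\alpha u_{xx}^2+u^{\alpha-2}u_x^4\bigr).$$
We shall use Bernis' inequalities \cite{bernis}: for $1/2<n<3$ and nonnegative $u\in C^1(\TT)\cap H^3_{\rm loc}(\{u>0\})$,
\begin{equation}\label{bernis}
\int_{\{u>0\}}\bigl(u^{n-4}u_x^6+u^{n-1}|u_{xx}|^3\bigr)\le C\int_{\{u>0\}}u^nu_{xxx}^2 .
\end{equation}
The right side is at most $C(1+d)$. By H\"older's inequality, $g\le C(1+d)$.

\medskip
\noindent{\it Step 1: the film drains.} We show that
\begin{equation}\label{film}
\int_t^{t'}g\le Ch(t)+C\int_t^{t'}d .
\end{equation}
On a gap $(x_-,x_+)$, let $z$ be the distance to the endpoints and let $\varpi=K_0(x-x_-)^2(x_+-x)^2$. At quiet times, Propositions \ref{grad} and \ref{shape} give $u\le C(\Delta^2+z^2)$ there. We fix $K_0$ so that $u<2\varpi$ where $z\ge\Delta$. Let
$$\Gamma(y)=\int_0^y\frac{s^\alpha}{\MM(s)}\,ds\le Cy^\sigma,\qquad
\mathcal S=\int_{\rm gaps}\int_0^{u}\Gamma(y)\,\psi'(y/\varpi)\,dy\,dx .$$
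Then $0\le\mathcal S\le Ch$, and
\begin{equation}\label{Sdot}
\dot{\mathcal S}=\int_{\rm gaps}J\,\bigl(\Gamma(u)\psi'(u/\varpi)\bigr)_x+O\Bigl(\sqrt d\int_{\{u\ge2\varpi\}}z\Bigr).
\end{equation}
The factor multiplying $J$ is bounded by $CX$, where $X=u^{\sigma-1}(|u_x|+\sqrt u)$. By Proposition \ref{grad},
\begin{equation}\label{X}
\MM(u)X^2\le C\bigl(u^{n-1+2\sigma}+d^{2/5}u^{n-2+\beta+2\sigma}\bigr),
\end{equation}
and both exponents of $u$ are positive. To justify \eqref{Sdot}, replace $\Gamma(y)$ by $\Gamma(y)\chi(y/\varepsilon)$ and let $\varepsilon\to0$. The bound by $CX$ is uniform in $\varepsilon$, so dominated convergence applies.

It suffices to prove that $\dot{\mathcal S}\le-cg+Cd$. For $d>d_0$ this follows from \eqref{Sdot}, \eqref{X} and $g\le Cd$. So assume that the time is quiet. We note that $\Delta^b\le Cd$ for each fixed $b>2n-1$.

The last term of \eqref{Sdot} is $O(\sqrt d\Delta^2)=O(d)$. By \eqref{X}, the region $z\le2\Delta$ contributes $O(\sqrt d\Delta^{n-1/2+2\sigma})=O(d)$ to the first term. Let $\zeta$ be a cutoff on the gaps, equal to $0$ for $z\le\Delta$ and to $1$ for $z\ge2\Delta$, with $|\zeta_x|\le C/\Delta$. Then
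\begin{equation}\label{S2}
\dot{\mathcal S}=\int_{\{u>0\}}\zeta^2u^\alpha\bigl(u_xu_{xxx}+f'(u)u_x^2\bigr)+O(d).
\end{equation}
On a compact interval where $u>0$, two integrations by parts give
\begin{align*}
\int\zeta^2u^\alpha u_xu_{xxx}={}&\Bigl[\zeta^2\bigl(u^\alpha u_xu_{xx}-\tfrac\alpha3u^{\alpha-1}u_x^3\bigr)\Bigr]
-\int\zeta^2\Bigl(u^\alpha u_{xx}^2+\tfrac{\alpha(1-\alpha)}3u^{\alpha-2}u_x^4\Bigr)\\
&-2\int\zeta\zeta_x\bigl(u^\alpha u_xu_{xx}-\tfrac\alpha3u^{\alpha-1}u_x^3\bigr).
\end{align*}
By Young's inequality, the last integral is absorbed by half of the preceding one, up to $C\int\zeta_x^2u^\alpha u_x^2$. Over all the gaps, this remainder is at most $C\Delta^{2\alpha+1}\le Cd$.

We now exhaust each component of $\{u>0,\ \zeta>0\}$ by such intervals. At a zero of $u$ we have $u^{\alpha-1}u_x^3\to0$, by Proposition \ref{grad} and $\alpha-1+3\beta/2>0$. Also $u_x^2\to0$ there. So the zero can be approached through points where $u_xu_{xx}\ge0$ if it is a left endpoint, and $u_xu_{xx}\le0$ if it is a right endpoint. The boundary terms can therefore be dropped. Applying Young's inequality also to the second term of \eqref{S2}, we obtain
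$$\dot{\mathcal S}\le-c\,\mathcal D+Ch^p\max_{[0,h]}|f'|^2+Cd,\qquad\mbox{where }\ \mathcal D=\int_{\{u>0\}}\zeta^2\bigl(u^\alpha u_{xx}^2+u^{\alpha-2}u_x^4\bigr).$$
Integrating $(u^{p/4})_x$ gives $h^p\le C\mathcal D+C\Delta^{2p}\le C(\mathcal D+d)$. As $f'(0)=0$ and $h\le C\eta$, the middle term is absorbed. This proves \eqref{film}.

\medskip
\noindent{\it Step 2: each $E_i$ is almost decreasing.} We have
\begin{equation}\label{Ei}
\dot E_i=-\int\zeta_iJP_x-\int J\bigl((\zeta_i)_x(P+u_{xx})+(\zeta_i)_{xx}u_x\bigr)+\int(\zeta_i)_t\bigl(\tfrac12u_x^2-F(u)\bigr).
\end{equation}
To see this, first replace $u_x^2$ by $\chi(u/\varepsilon)u_x^2$ in $E_i$. The resulting functional can be differentiated, since $u\in L^2H^3$ locally on $\{u>0\}$ and $u_t\in L^2H^{-1}$. The terms containing derivatives of $\chi$ are bounded by
$$C|J|\bigl(u^{-1}|u_xu_{xx}|+u^{-2}|u_x|^3+u^{-1}u_x^2\bigr)\mathbf 1_{\{0<u\le\varepsilon\}}.$$
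By \eqref{bernis} and dominated convergence, they tend to zero in $L^1$ of space and time. This gives \eqref{Ei}.

The first term in \eqref{Ei} is nonpositive. For the others we use $|(\zeta_i)_t|\le C\sqrt d$ and
$$\int_\Omega u^n(u_{xx}^2+u_x^2+u^2)\le Ch^{1-\sigma}g,\qquad \int_\Omega(u_x^2+u^2)\le Ch^{1-\alpha/2}\sqrt g .$$
Both powers of $h$ are at least $1/2$, so $\dot E_i\le C\eta^{1/4}g$.

\medskip
\noindent{\it Step 3: conservation of mass.} At quiet times, Proposition \ref{shape}(i) and the bound $u_x^2\le C(u+r^2)$ give
$$E_i=e(\kappa_i)+O(\Delta+h),\qquad M=\sum_im(\kappa_i)+O(\Delta+h).$$
Since $2n-1<p$, these errors are $O(g^{1/p})$. With errors $O(g^{1/p})$, both relations are trivial when $d>d_0$.

Let $R=g(t)^{1/p}+g(t')^{1/p}$ and $X_i=E_i(t)-E_i(t')$. By (f2), the identity $e'=-\kappa m'$ and Cauchy's mean value theorem, there are $\tilde\kappa_i$ close to $\kappa_i^*$ such that
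$$\sum_iX_i/\tilde\kappa_i=O(R).$$
By Step 2, $X_i\ge-C\eta^{1/4}\int_t^{t'}g$. Hence
\begin{equation}\label{Xi}
\sum_i|X_i|\le CR+C\eta^{1/4}\int_t^{t'}g .
\end{equation}
On the other hand, \eqref{energy} gives
$$\int_t^{t'}d\le\sum_iX_i+C\bigl(T(t)^{-1/n}+T(t')^{-1/n}\bigr)\le\sum_iX_i+CR .$$
Combining this with \eqref{film} and \eqref{Xi}, we obtain \eqref{two} for small $\eta$.
\end{proof}

\begin{proof}[Proof of the Key Lemma in case {\rm(c)}]
We have
\begin{equation}\label{gamma}
\frac1n-\frac{(n+1)(2n-3)}{n(2n-1)}=\frac{(2-n)(2n+1)}{n(2n-1)}>0 .
\end{equation}
We may therefore fix $\sigma\in(0,2-n)$ so that
$$\gamma:=\frac1{n+\sigma}-\frac{(n+1)(2n-3)}{n(2n-1)}>0.$$

Apply Lemma \ref{decay} on $[t_j,t_j']$. Choose a regular time $t_*$ at which $g$ is at most twice its infimum over the regular times. For $t<t_*$, the function $\rho(t)=\int_t^{t_*}g$ satisfies $\rho^p\le-C\rho'$ by \eqref{two}. Hence $\rho(t)\le C(t-t_j)^{-1/(p-1)}$. The same argument applies to the right of $t_*$, and so
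\begin{equation}\label{tail}
\int_{\{T\ge S\}}g\le CS^{-1/(n+\sigma)}\qquad\mbox{for all }S\ge2 .
\end{equation}

By \eqref{crude}, we may assume that $t_j'-t_j\to\infty$. Fix a large $S$ and let $S_k=2^kS$. For each $k\ge0$ with $2S_k\le\max T$, we use \eqref{tail} to select, in each half of $[t_j,t_j']$, a regular time at which
$$S_k\le T\le2S_k\qquad\mbox{and}\qquad g^{1/p}\le CS_k^{-1/(n+\sigma)}.$$
These times are quiet, and $\Delta\le Cg^{1/p}$ at each of them.

Between two consecutive selected times we have $S_k\le T\le4S_k$ for some $k$, and each $k$ is needed at most twice. On such an interval we apply Lemma \ref{main}(ii) with
$$\varrho=(4S_k)^{-\frac{n+1}{n(2n-1)}}\le r .$$
By \eqref{tail}, the change of $a_i$ across this interval is at most $C(\log S_k)^CS_k^{-\gamma}$. Summing in $k$, the change of $a_i$ between the first and the last selected times is at most $CS^{-\gamma/2}$. By Lemma \ref{decay} and $e'\ne0$, the same bound holds for $\kappa_i$.

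The two remaining pieces of $[t_j,t_j']$ have length at most $2S$. By \eqref{crude}, their contribution tends to zero as $j\to\infty$. Since $S$ is arbitrary, \eqref{goal} follows.

Finally, suppose that $u(t)\to w$. It is enough to prove \eqref{rate} for $\sigma<2-n$. We repeat the selection on $[t_0,t_1]$, where $t_0$ is large and fixed and $t_1\to\infty$. Let $t$ be the first selected time, and let $t'$ be one with the largest $k$. Then \eqref{two} gives $E(u(t))-E(u(t'))\le CS^{-1/(n+\sigma)}$, while
$$E(u(t'))=\sum_ie(\kappa_i(t'))+o(1)\to E(w).$$
As $t\le t_0+2S$ and $E$ is nonincreasing along regular times, \eqref{rate} follows.
\end{proof}

\section{Appendix: Profiles with small dissipation}

Here $u$ denotes the solution at a fixed regular time, and $d\ge D$ is a positive number. As before, $\beta=\frac25(3-n)\in(0,1)$ and $r=(\Lambda d)^{1/(2n-1)}$ with $\Lambda\ge1$. The first result is a pointwise relative of \eqref{bernis}.

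\begin{proposition}\label{grad}
With a constant independent of $d$ and $\Lambda$,
$$u_x^2\le C\bigl(u+d^{2/5}u^\beta\bigr)\le C(u+r^2).$$
\end{proposition}

\begin{proof}
Consider a maximal interval on which $u_x\ne0$. There $u$ is positive and monotone, so we can write $u_x^2/2=\varphi(u)$. The function $\varphi$ is continuous and vanishes at both ends of its interval of definition. The function $\Phi=\varphi+F$ satisfies $\Phi'(u)=P$, and hence
$$\int s^n\,\Phi''(s)^2\sqrt{2\varphi(s)}\,ds=\int u^nP_x^2\,dx\le Cd .$$
Suppose that $\varphi(y)>d^{2/5}y^\beta$, and let $(y_1,y_2)$ be the largest interval around $y$ on which this inequality holds. Then
$$\int_{y_1}^{y_2}s^{n+\beta/2}\,\Phi''(s)^2\,ds\le Cd^{4/5}.$$
At $y_1$ and $y_2$, the function $\Phi$ lies below the concave function $Cs+d^{2/5}s^\beta$. The Green function of $(y_1,y_2)$ is at most $\min\{y,s\}$. Therefore
$$\Phi(y)\le Cy+d^{2/5}y^\beta+Cd^{2/5}\Bigl(\int_0^\infty\min\{y,s\}^2s^{-n-\beta/2}\,ds\Bigr)^{1/2}.$$
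Since $n+\beta/2=(4n+3)/5\in(1,3)$, the integral converges, and it equals $Cy^{2\beta}$. This proves the first inequality. The second follows from $d^{2/5}\le r^{2-2\beta}$.
\end{proof}

In the next statement we use the notation of Section 3.

\begin{proposition}\label{shape}
Assume case {\rm(b)} or {\rm(c)}. If $\Lambda$ is large, there are $d_0,\eta>0$ such that the following holds when $d\le d_0$ and $\|u-w\|_\infty\le\eta$. There are points $b_i^+\le b_{i+1}^-$ in $I_i$, with $u>0$ on $[b_i^-,b_i^+]$ and $\delta_i:=u(b_i^+)=u(b_{i+1}^-)\ge r^2$. Set
$$\Delta=\sqrt d+\max_i\sqrt{\delta_i}\quad\mbox{in case {\rm(b)}},\qquad\Delta=r|\log d|\quad\mbox{in case {\rm(c)}}.$$
Then $\Delta\to0$ uniformly as $d\to0$, and:
\begin{enumerate}
\item[(i)] $|\sqrt u-\sqrt{\bu_i}|\le C\Delta$ on $[b_i^-,b_i^+]$, and $b_i^\pm=a_i\pm\ell(\kappa_i)+O(\Delta)$. The mass and the energy of $u$ on this interval are $m(\kappa_i)+O(\Delta)$ and $e(\kappa_i)+O(\Delta)$.
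\item[(ii)] $|\Pi(b_i^+)|+|\Pi(b_{i+1}^-)|\le C\delta_i$. For $\xi\in I_i$ with $\xi\le b_i^+$ we have $\int_\xi^{b_i^+}u\le Cu(\xi)^{3/2}$, and symmetrically to the right of $b_{i+1}^-$.
\item[(iii)] If $\delta_i>r^2$, then the droplets $i$ and $i+1$ of $w$ are equal and touch. Moreover $b_i^+=b_{i+1}^-$, $\delta_i=\min_{I_i}u$, $\Pi(b_i^+)\ge c\delta_i$, and
$$|\kappa_i-\kappa_{i+1}|\le C\bigl(\Delta+\sqrt d\,\delta_i^{(1-2n)/4}\bigr).$$
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{omega}, $u$ is $C^2$ close to $w$ on $\{w\ge y_0/2\}$. In the $i$-th component of this set, $u$ has exactly one critical point $x_i$, and $P_i:=P(x_i)$ is close to $\kappa_i^*$. We take $d_0$ so small that $r^2<y_0/4$.

Let $b_i^+$ be the first point to the right of $x_i$ at which $u_x=0$ or $u=r^2$, and define $b_i^-$ in the same way to the left. Since $u_x$ changes sign in $I_i$, the points $b_i^+\le b_{i+1}^-$ lie in $I_i$. We treat the right flank. Write $b=b_i^+$ and $\delta=u(b)$, and let $x'\in(x_i,b)$ be the point where $u=y_0$.

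\medskip
\noindent{\it The pressure and the stress.} Let $x\in[x',b]$, and suppose that $P\ge\kappa_i^*/2$ on $[x',x]$. Then $u_{xx}\ge\kappa_i^*/4$ and $u_x\le0$ there, so $u(s)\ge u(x)+c(x-s)^2$ for $s\in[x',x]$. As $n>1/2$, it follows that
\begin{equation}\label{P}
|P(x)-P_i|\le C\sqrt d\Bigl(\int_{x_i}^xu^{-n}\Bigr)^{1/2}\le C\sqrt d\,u(x)^{(1-2n)/4}\le C\Lambda^{-1/2},
\end{equation}
with $C$ independent of $\Lambda$. For large $\Lambda$, a continuity argument shows that \eqref{P} holds on all of $[x_i,b]$. On that interval $u$ is decreasing and
\begin{equation}\label{convex}
u(x)\ge c\bigl(\delta+(b-x)^2\bigr).
\end{equation}
This gives the integral bound in (ii). Proposition \ref{grad} gives $|\Pi(b)|\le C\delta$. By \eqref{stress} and \eqref{convex},
\begin{equation}\label{Pi}
|\Pi(x)-\Pi(b)|\le C\sqrt d\Bigl(\int_x^bu^{2-n}\Bigr)^{1/2}\le C\sqrt d\,u(x)^{(5-2n)/4}\qquad\mbox{on }[x_i,b].
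\end{equation}

\medskip
\noindent{\it Thick necks.} Suppose that $\delta>r^2$. Then $u_x(b)=0$, so $\Pi(b)=\delta P(b)-F(\delta)\ge\kappa_i^*\delta/4$. The continuity argument can be continued to the right of $b$. As long as $u\le y_0$, it shows that $u$ is increasing, that $u\ge\delta+c(x-b)^2$, and that $|P-P_i|\le C\sqrt d\,\delta^{(1-2n)/4}$. This range includes all of $I_i$ to the right of $b$. Hence $b_{i+1}^-=b$, $\delta=\min_{I_i}u$, and
\begin{equation}\label{PP}
|P_{i+1}-P_i|\le C\sqrt d\,\delta^{(1-2n)/4}\le C\Lambda^{-1/2}.
\end{equation}
Moreover, all zeros of $w$ in $I_i$ lie within $C\sqrt\eta$ of $b$. The configuration $w$ is fixed. So for large $\Lambda$ and small $d_0,\eta$, its droplets $i$ and $i+1$ must be equal and must touch.

The same argument applies starting from $b_{i+1}^-$, and thus $u(b_i^+)=u(b_{i+1}^-)$ in all cases. In case (c), every $\delta_i$ equals $r^2$. In case (b), \eqref{Pi} gives $|\Pi(b_i^+)-\Pi(b_i^-)|\le C\sqrt d$. Starting from one end of a chain, we deduce that $\delta_i\le C(\sqrt d+r^2)$ for all $i$. In both cases $\Delta\to0$ with $d$.

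\medskip
\noindent{\it The profile.} By \eqref{Pi},
$$P_iu(x_i)-F(u(x_i))=\Pi(x_i)=O(\delta+\sqrt d).$$
The height $U_{P_i}(0)$ is a simple zero of $P_iy-F(y)$, and $u(x_i)$ is close to it. So $u(x_i)=U_{P_i}(0)+O(\Delta)$. On $[x_i,x']$ we have $u_{xx}+f(u)=P_i+O(\sqrt d)$, and therefore $u=U_{P_i}(\cdot-x_i)+O(\Delta)$ there.

On $[x',b]$, let $v=\sqrt u$. Then $2v_x^2=P-F(u)/u-\Pi/u$. By \eqref{P} and \eqref{Pi},
$$v_x=-G(v)+O\bigl(\delta v^{-2}+\sqrt d\,v^{1/2-n}\bigr),\qquad G(v)=\Bigl(\frac{P_i-F(v^2)/v^2}2\Bigr)^{1/2}.$$
The function $G$ is positive and Lipschitz for $v^2\le2y_0$, and we extend it to $\mathbb R$ with these properties. By \eqref{convex}, the integral of the error term over $[x',b]$ is at most
$$C\sqrt\delta+C\sqrt d\int_0^L(\sqrt\delta+z)^{1/2-n}\,dz .$$
The second summand is $O(\sqrt d)$ if $n<3/2$. It is $O(\sqrt d\,|\log d|)$ if $n=3/2$, and $O(\sqrt d\,r^{3/2-n})=O(r)$ if $n>3/2$. In each case the total is $O(\Delta)$.

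Let $V$ solve $V_x=-G(V)$ with $V(x')^2=U_{P_i}(x'-x_i)$ and $V(x')>0$. To the right of $x'$, the positive part of $V$ is $U_{P_i}(\cdot-x_i)^{1/2}$. Gronwall's lemma gives $|v-V|\le C\Delta$ on $[x',b]$. In particular $|V(b)|\le C\Delta$, so $b=x_i+\ell(P_i)+O(\Delta)$.

The left flank is treated in the same way. The parameters $(a_i,\kappa_i)$ depend in a Lipschitz way on the restriction of $u$ to a neighborhood of $a_i^*$, and for the function $U_{P_i}(\cdot-x_i)$ they equal $(x_i,P_i)$. Hence
$$|a_i-x_i|+|\kappa_i-P_i|\le C\Delta .$$
With \eqref{PP}, this completes (iii).

By the equation for $V$, the function $\sqrt{U_\kappa(x)}$ is locally Lipschitz in $(x,\kappa)$. We thus obtain the pointwise estimates and the mass estimate in (i). Finally, by \eqref{P} and \eqref{Pi}, on $[b_i^-,b_i^+]$ we have
$$\tfrac12u_x^2-F(u)=uP-2F(u)-\Pi=\kappa_i\bu_i-2F(\bu_i)+O(\Delta).$$
By \eqref{drop}, the main term is the energy density of $\bu_i$. This gives the energy estimate.
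\end{proof}

\begin{thebibliography}{99}

\bibitem{bbd} E. Beretta, M. Bertsch and R. Dal Passo, Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation, Arch. Rational Mech. Anal. 129 (1995), 175--200.

\bibitem{bernis} F. Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in: Nonlinear Problems in Applied Mathematics, SIAM, Philadelphia, 1996, 57--65.

\bibitem{bf} F. Bernis and A. Friedman, Higher order nonlinear degenerate parabolic equations, J. Differential Equations 83 (1990), 179--206.

\bibitem{bp1} A. L. Bertozzi and M. C. Pugh, The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions, Comm. Pure Appl. Math. 49 (1996), 85--123.

\bibitem{bp2} A. L. Bertozzi and M. C. Pugh, Long-wave instabilities and saturation in thin film equations, Comm. Pure Appl. Math. 51 (1998), 625--661.

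\bibitem{bcs} A. Burchard, M. Chugunova and B. K. Stephens, Convergence to equilibrium for a thin-film equation on a cylindrical surface, Comm. Partial Differential Equations 37 (2012), 585--609.

\bibitem{cc} K.-L. Cheung and K.-S. Chou, On the stability of single and multiple droplets for equations of thin film type, Nonlinearity 23 (2010), 3003--3028.

\bibitem{chill} R. Chill, On the \L ojasiewicz--Simon gradient inequality, J. Funct. Anal. 201 (2003), 572--601.

\bibitem{cgh} C. Cort\'azar, M. Garc\'{\i}a-Huidobro and P. Herreros, On the uniqueness of the limit for an asymptotically autonomous semilinear equation on $\mathbb R^N$, arXiv preprint, 2013.

\bibitem{gw} K. B. Glasner and T. P. Witelski, Coarsening dynamics of dewetting films, Phys. Rev. E 67 (2003), 016302.

\bibitem{hammond} P. S. Hammond, Nonlinear adjustment of a thin annular film of viscous fluid surrounding a thread of another within a circular cylindrical pipe, J. Fluid Mech. 137 (1983), 363--384.

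\bibitem{jw} A. F. Jones and S. D. R. Wilson, The film drainage problem in droplet coalescence, J. Fluid Mech. 87 (1978), 263--288.

\bibitem{lp1} R. S. Laugesen and M. C. Pugh, Properties of steady states for thin film equations, European J. Appl. Math. 11 (2000), 293--351.

\bibitem{lp2} R. S. Laugesen and M. C. Pugh, Energy levels of steady states for thin-film-type equations, J. Differential Equations 182 (2002), 377--415.

\bibitem{lp3} R. S. Laugesen and M. C. Pugh, Heteroclinic orbits, mobility parameters and stability for thin film type equations, Electron. J. Differential Equations 2002, No. 95, 1--29.

\bibitem{lister} J. R. Lister, J. M. Rallison, A. A. King, L. J. Cummings and O. E. Jensen, Capillary drainage of an annular film: the dynamics of collars and lobes, J. Fluid Mech. 552 (2006), 311--343.

\bibitem{rh} P. Rybka and K.-H. Hoffmann, Convergence of solutions to Cahn--Hilliard equation, Comm. Partial Differential Equations 24 (1999), 1055--1077.

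\bibitem{simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\end{thebibliography}
\end{document}
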